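# ON THE EXACT WORST-CASE PERFORMANCE OF DIVIDEND BARRIERS FOR A SPECTRALLY NEGATIVE LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de Finetti's dividend problem when the uncontrolled reserves form a spectrally negative Lévy process. Avram, Palmowski and Pistorius showed that a barrier strategy is optimal under a generator inequality, which can fail. We determine what remains true with no hypothesis on the process. An explicit barrier, read off from the scale function, earns at least the fraction $1/\sqrt2$ of the optimal value for all initial capitals simultaneously, and no choice of barrier guarantees more. For the classical level, at which the derivative of the scale function is minimal, the exact fraction is $1/2$. Both constants follow from comparing scale functions with the renewal function of the uniform distribution, and both are approached in Cramér–Lundberg models with claims of constant size.

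## 1. Introduction

In the Cramér–Lundberg model an insurer collects premiums at a constant rate and pays claims that form a compound Poisson process. De Finetti [7] proposed to value such a company by the largest expected discounted sum of dividends that it can distribute before ruin. The simplest policy, a barrier strategy, pays out whatever exceeds a fixed level. Gerber [9] proved that this is optimal for exponential claims, and that for general claims an optimal policy can be found among the more complicated band strategies.

Avram, Palmowski and Pistorius [3] treated the problem for a spectrally negative Lévy process. They singled out the level $c^*$ that minimizes the derivative of the scale function $W^{(q)}$. Their Theorem 2 states, under a smoothness assumption, that the barrier at $c^*$ is optimal among strategies that keep the reserves below $c^*$, and among all strategies if its value satisfies a generator inequality above $c^*$. Loeffen [13] deduced that a barrier is optimal when the Lévy density is completely monotone. Kyprianou, Rivero and Song [12] weakened this condition to a log-convex density, and Loeffen and Renaud [14] to a log-convex tail. Necessary and sufficient conditions, and a construction of the optimal bands, are given in [4].

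Some condition is needed. Azcue and Muler [5] found a model in which no barrier is optimal, and Albrecher and Garcia Flores [1] computed one with four bands. Miao [15] recently showed that barriers fail, for suitable parameters, for every nonexponential claim law with a continuous nondecreasing hazard rate. This raises the question of how much a barrier can lose. Cohen and Young [6] bounded the loss near the diffusion limit, and Eisenberg and Krühner [8] estimated the suboptimality of simple controls in a Brownian model with exponential utility.

Here we find the exact answer over all spectrally negative Lévy processes $X$ and all discount rates $q>0$. If $v_*$ is the optimal value and $v_a$ the value of the barrier at $a$, then

$$
\inf_{X,q}\ \sup_{a\ge0}\ \inf_{x}\frac{v_a(x)}{v_*(x)}=\frac1{\sqrt2},
\qquad
\inf_{X,q}\ \inf_{x}\frac{v_{c^*}(x)}{v_*(x)}=\frac12, \tag{1.1}
$$

where $x$ ranges over the initial capitals with $v_*(x)>0$. The first guarantee is achieved by the last level at which $W^{(q)\prime}$ equals $\sqrt2$ times its minimum. We also obtain the exact trade-off between the guarantees for small and for large capital, and an upper bound for $v_*$ that is sharp at every point. If the barrier may depend on the initial capital, we show that the best guarantee lies between $0.771$ and $0.882$; we do not determine this last constant.

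Section 2 fixes the setting. Section 3 derives growth estimates for scale functions from the process reflected at its supremum. Section 4 states the main theorems and proves the guarantees. The examples of Section 5 prove sharpness, and show that the constant $1/\sqrt2$ fails if upward jumps are allowed.

## 2. Problem setting

Let $X$ be a Lévy process with no positive jumps and with paths that are not monotone, on a filtered probability space satisfying the usual conditions. Under $\mathbf P_x$ it starts at $x$, and $\mathbf P=\mathbf P_0$. We impose no moment or regularity condition on its Lévy measure $\nu$. Fix $q>0$.

An admissible strategy $\pi$ is an adapted, nondecreasing, right-continuous process $L$ with $L_{0-}=0$ and $\Delta L_t\le (X_t-L_{t-})^+$. (The left-continuous version is used in [3].) The controlled reserves are $U=X-L$, and ruin occurs at $\sigma=\inf\{t\ge0:U_t<0\}$. For $x\ge0$ put

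$$
v_\pi(x)=\mathbf E_x\Big[\int_{[0,\sigma]}e^{-qt}\,dL_t\Big],\qquad v_*(x)=\sup_\pi v_\pi(x).
$$

The barrier strategy $\pi_a$ at level $a\ge0$ is $L_t=(\sup_{s\le t}X_s-a)^+$. Its value is denoted by $v_a$.

## 3. Reflected Lévy processes and the growth of scale functions

### 3.1. Scale functions

Let $\psi(s)=\log\mathbf E[e^{sX_1}]$, and let $\Phi(q)$ be the positive root of $\psi(s)=q$. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$. On $[0,\infty)$ it is continuous, strictly increasing and unbounded, with Laplace transform $1/(\psi(s)-q)$ for $s>\Phi(q)$. Throughout, primes denote right derivatives. We use the following standard facts; see [3, Section 3], [10] and [11, Chapters 8 and 10].

* With $T_0^-=\inf\{t:X_t<0\}$, the process $e^{-q(t\wedge T_0^-)}W(X_{t\wedge T_0^-})$ is a martingale.
* The function $\log W$ is concave on $(0,\infty)$. There $h:=W/W'$ is positive, nondecreasing, right-continuous and bounded by $1/\Phi(q)$.
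* The limit $W'(0):=W'(0+)$ exists in $(0,\infty]$. We put $h(0)=W(0)/W'(0)=h(0+)$.
* For $a,x\ge0$,

$$
v_a(x)=\frac{W(x\wedge a)}{W'(a)}+(x-a)^+,\qquad\text{so that } v_a(a)=h(a). \tag{3.1}
$$

It follows that $W'=W/h$ is right-continuous and lower semicontinuous on $[0,\infty)$, and tends to infinity. It therefore attains a minimum $m>0$. Let $c^*$ be the smallest minimizer, and set

$$
w=W/m,\qquad h_*=h(c^*)=w(c^*).
$$

Thus $w'\ge1$ on $[0,\infty)$. For $\theta\ge1$ define

$$
a_\theta=\max\{a\ge0:w'(a)\le\theta\}. \tag{3.2}
$$

Then $c^*\le a_\theta<\infty$ and $w'>\theta$ on $(a_\theta,\infty)$. By right-continuity, $w'(a_\theta)=\theta$.

The generator of $X$ is

$$
\Gamma f(x)=\tfrac12\varsigma^2f''(x)+\gamma f'(x)+\int_{(-\infty,0)}\big[f(x+y)-f(x)-f'(x)y\mathbf 1_{\{|y|<1\}}\big]\nu(dy).
$$

We avoid smoothness assumptions by mollifying. Let $\rho_\varepsilon$ be a smooth probability density supported in $[\varepsilon,2\varepsilon]$, and write $g_\varepsilon(x)=\int g(x+u)\rho_\varepsilon(u)\,du$. Let $\mathcal G$ be the class of functions $g=\Theta\circ w$, where $\Theta$ is continuous, concave and nondecreasing on $[0,\infty)$ with $\Theta(0)=0$. For $g\in\mathcal G$ the function $g_\varepsilon$ is smooth, nonnegative and nondecreasing, and $g_\varepsilon\to g$ pointwise as $\varepsilon\downarrow0$.

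**LEMMA 1.** *If $g\in\mathcal G$, then $(\Gamma-q)g_\varepsilon\le0$ on $[0,\infty)$. Equality holds for $g=w$.*

PROOF. Fix $x\ge0$, and let $T$ be the exit time of $X$ from $(x-\varepsilon,x+\varepsilon)$. For $u\ge\varepsilon$ the process $X+u$ is positive before $T$, so

$$
\mathbf E_x\big[e^{-q(t\wedge T)}w(X_{t\wedge T}+u)\big]=w(x+u).
$$

We have $\beta\Theta(z)\le\Theta(\beta z)$ for $0\le\beta\le1$. Jensen's inequality therefore gives the same relation for $g$, with $\le$ in place of equality. Integrating against $\rho_\varepsilon$ and applying Dynkin's formula, we get

$$
\mathbf E_x\Big[\int_0^{t\wedge T}e^{-qs}(\Gamma-q)g_\varepsilon(X_s)\,ds\Big]\le0,
$$

with equality for $g=w$. Divide by $t$ and let $t\downarrow0$. □

### 3.2. Reflection at the supremum

For $r>0$, let $X^{[r]}_t=X_t+\sum_{s\le t}(|\Delta X_s|-r)^+$ be the process with its jumps capped at size $r$. Put

$$
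M(r)=\mathbf E\big[X_1^{[r]}\big]-qr.
$$

With $p(x)=x^+$, the formula for $\Gamma$ gives

$$
(\Gamma-q)p(r)=M(r),\qquad r>0. \tag{3.3}
$$

The function $M$ is continuous and decreases strictly to $-\infty$. Hence

$$
\ell=\inf\{r>0:M(r)\le0\}
$$

is finite, $M<0$ on $(\ell,\infty)$, and $M(\ell)=0$ if $\ell>0$. Proposition 2 below will show that estimates for $w$ are needed only on $[0,\ell]$.

The next lemma is the basic estimate. The idea of stopping the reflected process at its first passage over a level comes from Avram, Kyprianou and Pistorius [2]. We combine it with a bound on the mean of the drawdown at that time.

**LEMMA 2.** *Let $0\le y\le\ell$ and $H=h(y)$. Then $H\ge y$. If $H>0$, then*

$$
w(x)\le w(y)+\frac1H\int_{y\vee(x-H)}^x w(z)\,dz,\qquad y\le x\le\ell. \tag{3.4}
$$

PROOF. There is nothing to prove if $\ell=0$. Otherwise we may assume $y>0$, because $h$ and $w$ are right-continuous.

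Work under $\mathbf P$. Put $S_t=\sup_{s\le t}X_s$, $Y=S-X$ and $\tau=\inf\{t:Y_t>y\}$. Let $\zeta$ be an independent exponential time of rate $q$, and let $T=\tau\wedge\zeta$. Define $D=Y_\tau$ if $\tau<\zeta$, and $D=\infty$ otherwise. Then $D\ge y$ and, by (3.1),

$$
\mathbf E[S_T]=\mathbf E\Big[\int_0^\tau e^{-qt}\,dS_t\Big]=v_y(y)=H.
$$

Since $M(\ell)=0$, the process

$$
Z_t=X^{[\ell]}_{t\wedge\zeta}-\ell\,\mathbf 1_{\{\zeta\le t\}}
$$

is a martingale in the filtration enlarged progressively by $\zeta$. Jumps of $X$ before $\tau$ have size at most $y\le\ell$, so $Z_t=X_t$ for $t<T$. If $\tau<\zeta$ and $|\Delta X_\tau|\le\ell$, then $Z_T=S_T-D$. In the remaining cases $Z_T=X_{T-}-\ell\le S_T-\ell$ almost surely. Thus

$$
Z_T\le S_T-(D\wedge\ell),\qquad -2\ell\le Z_{t\wedge T}\le S_T.
$$

Optional stopping and dominated convergence give $\mathbf E[Z_T]=0$. Consequently

$$
\int_0^\ell\mathbf P(D>s)\,ds=\mathbf E[D\wedge\ell]\le H. \tag{3.5}
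$$

In particular $y\le H$.

Now let $z\ge y$. Before $\tau$ the process $z-Y$ stays in $[0,z]$, and the continuous process $S$ increases only when $Y=0$. Apply Itô's formula to $e^{-qt}w_\varepsilon(z-Y_t)$ up to $\tau$. By Lemma 1 the drift term vanishes, and the local martingale is dominated by a multiple of $1+\int_0^\tau e^{-qt}dS_t$. Taking expectations yields

$$
Hw_\varepsilon'(z)=w_\varepsilon(z)-\mathbf E[w_\varepsilon(z-D)],
$$

where $w_\varepsilon(-\infty)=0$. Integrate over $z\in[y,x]$ and let $\varepsilon\downarrow0$:

$$
\begin{aligned}
H\big(w(x)-w(y)\big)&=\mathbf E\Big[\int_{x-D}^x w(z)\,dz-\int_{y-D}^y w(z)\,dz\Big]\\
&\le\mathbf E\Big[\int_{y\vee(x-D)}^x w(z)\,dz\Big]
=\int_0^{x-y}\mathbf P(D>s)\,w(x-s)\,ds.
\end{aligned}
$$

The weight $\mathbf P(D>s)$ lies in $[0,1]$, and by (3.5) its integral over $[0,x-y]$ is at most $H$. Since $s\mapsto w(x-s)$ is nonnegative and nonincreasing, the last expression is at most $\int_0^{H\wedge(x-y)}w(x-s)\,ds$. This is (3.4). □

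### 3.3. The uniform renewal function

Equality in (3.4), with $y=0$ and $H=w(0)=1$, characterizes the renewal function $R$ of the uniform law on $[0,1]$:

$$
R(t)=1+\int_{(t-1)^+}^tR(s)\,ds,\qquad t\ge0. \tag{3.6}
$$

We have $R(t)=e^t$ on $[0,1]$. By the elementary renewal theorem, $R(t)/t\to2$ as $t\to\infty$.

**LEMMA 3.** *Let $\delta>0$, and let $F$ be bounded and measurable on $[z-\delta,z']$. Suppose that*

$$
F(x)\le\frac1\delta\int_{x-\delta}^xF(u)\,du\quad(z\le x\le z'),
\qquad
\int_s^zF(u)\,du\le0\quad(z-\delta\le s\le z).
$$

*Then $F\le0$ on $[z,z']$.*

PROOF. The hypotheses give $F^+(x)\le\delta^{-1}\int_z^xF^+(u)\,du$ on $[z,z']$. Apply Gronwall's lemma. □

We need two properties of the convex function $\phi(t)=e^t-2t$. First, $\phi-\phi(1)$ is positive at $0$, vanishes at $1$, and has integral zero over $[0,1]$. It therefore changes sign exactly once in $(0,1)$, from positive to negative, and so

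$$
\int_s^1\big(\phi(t)-\phi(1)\big)\,dt\le0,\qquad 0\le s\le1. \tag{3.7}
$$

Second, $\phi$ decreases on $[0,\log2]$. Hence, for $1\le\theta\le\sqrt2$,

$$
\phi(\log\theta)\ge\sqrt2-\log2>0.72>e-2=\phi(1). \tag{3.8}
$$

**LEMMA 4.** *For $t\ge1$ we have $R(t)\le2t+e-2$ and $R'(t)\ge e-1$. Consequently $R(t)\le1+2t$ and $R'(t)\ge1$ for all $t\ge0$.*

PROOF. By (3.6) and (3.7), Lemma 3 applies to $F(t)=R(t)-2t-(e-2)$ with $\delta=z=1$. This gives the first bound.

On $[1,2]$ we have $R'(t)=e^{t-1}(e-t)$. This function first increases and then decreases, with endpoint values $e-1$ and $e(e-2)>e-1$. For $t\ge2$ we have $R'(t)=\int_{t-1}^tR'(s)\,ds$. So Lemma 3 applies to $F=e-1-R'$ with $\delta=1$ and $z=2$. □

### 3.4. Growth estimates

**PROPOSITION 1.**

(i) *If $0\le y\le x\le\ell$ and $h(y)>0$, then $w(x)\le w(y)\,R\big((x-y)/h(y)\big)$.*

(ii) *If $h_*=0$, then $c^*=0$ and $w(x)=x$ on $[0,\ell]$.*

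(iii) *If $1\le\theta\le\sqrt2$ and $a_\theta\le x\le\ell$, then $w(x)-w(a_\theta)\le2(x-a_\theta)$.*

PROOF. (i) Put $F(t)=w(y+th(y))/w(y)-R(t)$ for $t\ge0$, and $F(t)=0$ for $t<0$. By (3.4) and (3.6), Lemma 3 applies with $\delta=1$ and $z=0$.

(ii) Here $w(c^*)=0$, so $c^*=0$, $w(0)=0$ and $w'(0)=1$. Lemma 2 gives $w'(y)\le w(y)/y$ on $(0,\ell]$. Thus $w(y)/y$ is nonincreasing there, with limit $1$ at zero. Since $w'\ge1$, it follows that $w(y)=y$.

(iii) By (ii) we may assume $h_*>0$. Write $a=a_\theta$ and $H=h(a)$, so that $H\ge h_*$ and $w(a)=\theta H$. Let

$$
F(u)=w(u)-w(a)-2(u-a),\qquad u\in\mathbf R.
$$

Inequality (3.4) at $y=c^*$ implies $w(x)\le h_*+h_*^{-1}\int_{x-h_*}^xw(u)\,du$. The mean of $2u$ over $[x-h_*,x]$ is $2x-h_*$, so this reads

$$
F(x)\le\frac1{h_*}\int_{x-h_*}^xF(u)\,du,\qquad c^*\le x\le\ell. \tag{3.9}
$$

By log-concavity, $w(u)\le w(a)e^{(u-a)/H}$ for every real $u$. With $t(u)=\log\theta+(u-a)/H$, this becomes

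$$
F(u)\le H\big[\phi(t(u))-\phi(\log\theta)\big]. \tag{3.10}
$$

Define $z>a$ by $t(z)=1$. Convexity of $\phi$, together with (3.8) and (3.10), gives $F\le0$ on $[a,z]$. This finishes the proof if $z\ge\ell$.

Suppose $z<\ell$. By (3.8) and (3.10) we have $F(u)\le H[\phi(t(u))-\phi(1)]$. Hence (3.7) gives $\int_s^zF(u)\,du\le0$ for all $s\in[z-H,z]$. Since $h_*\le H$, Lemma 3 and (3.9) show that $F\le0$ on $[z,\ell]$ as well. □

## 4. Barrier strategies and optimal dividends

### 4.1. Main results

The following theorem holds for every process $X$ and every rate $q$ as in Section 2.

**THEOREM 1.**

(i) *Let $1\le\theta\le\sqrt2$ and $a=a_\theta$. For all $x\ge0$,*

$$
v_*(x)\le\theta\,v_a(x\wedge a)+\frac2\theta\,(x-a)^+. \tag{4.1}
$$

*Hence $v_a\ge v_*/\theta$ on $[0,a]$, and $v_a\ge\theta v_*/2$ on $[0,\infty)$. In particular,*

$$
v_{a_{\sqrt2}}(x)\ge\frac{v_*(x)}{\sqrt2}\qquad\text{for all }x\ge0.
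$$

(ii) *We have $v_*=v_{c^*}$ on $[0,c^*]$, and on all of $[0,\infty)$ if $h_*=0$. If $h_*>0$, then*

$$
v_*(x)\le h_*R\Big(\frac{x-c^*}{h_*}\Big)\le v_{c^*}(x)+x-c^*,\qquad x\ge c^*. \tag{4.2}
$$

*In all cases $v_{c^*}\ge v_*/2$.*

(iii) *For all $x\ge0$ we have $v_*(x)\le K\sup_{a\ge0}v_a(x)$, where*

$$
K=\frac32\log2+\frac{(2+e/2)\log2-2}{4-e}=1.2959\ldots,\qquad \frac1K>0.771.
$$

The equality on $[0,c^*]$ in (ii) is essentially known; see [3, Proposition 5] and [4]. The next theorem, proved in Section 5, shows that (i) and (ii) are best possible. Together the two theorems give (1.1).

**THEOREM 2.** *Let $\varepsilon>0$. Each of the following occurs for some $q>0$ and some Cramér–Lundberg model with unit claims and positive safety loading.*

(i) *For a given $\theta\in[1,\sqrt2]$, there is $x_0>0$ such that every $a\ge0$ satisfies*

$$
v_a(0)<\frac{v_*(0)}\theta\qquad\text{or}\qquad v_a(x_0)<\Big(\frac\theta2+\varepsilon\Big)v_*(x_0).
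$$

(ii) *For a given $t>0$, we have $c^*=0$, $h_*>0$ and $v_*(th_*)\ge(1-\varepsilon)h_*R(t)$, whereas $v_{c^*}(th_*)=h_*(1+t)$.*

(iii) *We have $\sup_av_a(1)<0.882\,v_*(1)$.*

### 4.2. A verification theorem

We use the usual verification argument, as in [3, Proposition 4], after cutting off the test function at $\ell$.

**PROPOSITION 2.** *Let $g\in\mathcal G$, and suppose that $g(x)-x$ is nondecreasing on $[0,\infty)$. Then*

$$
v_*(x)\le g(x\wedge\ell)+(x-\ell)^+\le g(x),\qquad x\ge0.
$$

PROOF. The second inequality is immediate. Fix $\varepsilon>0$ and recall that $p(x)=x^+$. The function $g_\varepsilon-p$ is continuous, nonnegative and nondecreasing on $\mathbf R$. Put $C=g_\varepsilon(\ell)-\ell+\varepsilon$. Choose a smooth, concave, nondecreasing $\chi$ with $\chi(u)=u$ for $u\le C$ and $\chi\le C+\varepsilon$. Set

$$
f=p+\chi(g_\varepsilon-p).
$$

Then $f=g_\varepsilon$ on a neighbourhood of $(-\infty,\ell]$. It follows that $f$ is smooth and nonnegative, and that $f'\ge1$ on $[0,\infty)$. As $X$ has no positive jumps, Lemma 1 gives $(\Gamma-q)f\le0$ on $[0,\ell]$.

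For $x>\ell$, let $u\mapsto\beta u+b$ be the tangent to $\chi$ at $g_\varepsilon(x)-x$. Then $0\le\beta\le1$ and $b\ge\chi(0)=0$. Moreover $f\le(1-\beta)p+\beta g_\varepsilon+b$ on $\mathbf R$, with equality at $x$. The maximum principle for $\Gamma$, (3.3) and Lemma 1 give

$$
(\Gamma-q)f(x)\le(1-\beta)M(x)+\beta(\Gamma-q)g_\varepsilon(x)-qb\le0.
$$

Now take an admissible strategy $\pi$ and an initial capital $x$. Up to ruin, dividend payments move the reserves only within $[0,\infty)$, where $f'\ge1$ and $(\Gamma-q)f\le0$. Itô's formula therefore yields

$$
0\le e^{-q(t\wedge\sigma)}f(U_{t\wedge\sigma})+\int_{[0,t\wedge\sigma]}e^{-qs}\,dL_s\le f(x)+\mathcal M_t,
$$

where $\mathcal M$ is a local martingale starting at zero. Being bounded below, $\mathcal M$ is a supermartingale. Monotone convergence gives $v_\pi(x)\le f(x)$.

Finally, $f(x)\le g_\varepsilon(x\wedge\ell)+(x-\ell)^++2\varepsilon$. Let $\varepsilon\downarrow0$. □

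### 4.3. Proof of Theorem 1

Proposition 2 with $g=w$ gives

$$
v_*(x)\le w(x\wedge\ell)+(x-\ell)^+\le w(x). \tag{4.3}
$$

PROOF OF (i). For $x\le a$ we have $w(x)=\theta v_a(x)$, so (4.1) follows from (4.3). For $x>a$ we use

$$
g=\min\Big\{w,\ w(a)+\frac{w-w(a)}\theta\Big\}\in\mathcal G.
$$

Its derivative is $w'\ge1$ on $[0,a)$ and $w'/\theta\ge1$ on $[a,\infty)$, so Proposition 2 applies. If $\ell\le a$, it gives $v_*(x)\le w(a)+x-a$. If $\ell>a$, then together with Proposition 1(iii) it gives

$$
v_*(x)\le w(a)+\frac2\theta\big((x\wedge\ell)-a\big)+(x-\ell)^+.
$$

Since $w(a)=\theta v_a(a)$ and $2/\theta\ge1$, both cases yield (4.1). The remaining assertions follow from (3.1) and the inequality $\theta\le2/\theta$. □

PROOF OF (ii). On $[0,c^*]$ we have $v_{c^*}=w$, so $v_*=v_{c^*}$ there by (4.3). If $h_*=0$, then (4.3) and Proposition 1(ii) give $v_*(x)\le x=v_{c^*}(x)$.

Let $h_*>0$ and $x\ge c^*$. If $\ell\le c^*$, then (4.3) gives $v_*(x)\le h_*+x-c^*$. Otherwise (4.3) and Proposition 1(i) give

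$$
v_*(x)\le h_*R\Big(\frac{(x\wedge\ell)-c^*}{h_*}\Big)+(x-\ell)^+.
$$

In both cases the first inequality of (4.2) follows from $R(0)=1$ and $R'\ge1$. The second follows from $R(t)\le1+2t$. Since $x-c^*\le v_{c^*}(x)$, we conclude that $v_*\le2v_{c^*}$. □

PROOF OF (iii). We now use all the levels (3.2) at once. Let

$$
g(x)=\int_1^\infty w(x\wedge a_\lambda)\,\frac{d\lambda}{\lambda^2}. \tag{4.4}
$$

This is a mixture of the functions $w\wedge w(a_\lambda)$, so it belongs to $\mathcal G$. If $\lambda>w'(y)$, then $a_\lambda>y$. Hence $g'(y)\ge w'(y)\int_{w'(y)}^\infty\lambda^{-2}d\lambda=1$ for $y>0$, and Proposition 2 applies.

Write $B(x)=\sup_av_a(x)$, and suppose first that $x\le\ell$. By (4.3) we may assume $w(x)>0$. Then $B=B(x)$ is positive, and $\lambda_0=w(x)/B\ge1$. The range $\lambda\ge\lambda_0$ contributes at most $w(x)/\lambda_0=B$ to (4.4).

Let $1<\lambda<\lambda_0$. Then $a_\lambda>c^*\ge0$. Also $a_\lambda<x$, since otherwise $v_{a_\lambda}(x)=w(x)/\lambda>B$. Put $\eta_\lambda=h(a_\lambda)/B$. From $v_{a_\lambda}(x)=h(a_\lambda)+x-a_\lambda\le B$ we get

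$$
0<\eta_\lambda<1,\qquad \frac{x-a_\lambda}{h(a_\lambda)}\le\frac1{\eta_\lambda}-1.
$$

As $w(a_\lambda)=\lambda\eta_\lambda B$, Proposition 1(i) and Lemma 4 give

$$
\frac{\lambda_0}\lambda\le\eta_\lambda R\Big(\frac1{\eta_\lambda}-1\Big)\le k(\eta_\lambda),
\qquad
k(u)=\begin{cases}2-(4-e)u,&0\le u\le\frac12,\\ ue^{1/u-1},&\frac12\le u\le1.\end{cases}
$$

The function $k$ decreases from $2$ to $1$. So $\eta_\lambda>u$ forces $\lambda\ge\lambda_0/k(u)$, and by Fubini's theorem

$$
\frac{g(x)}B\le1+\int_1^{\lambda_0}\eta_\lambda\,\frac{d\lambda}\lambda\le1+\int_0^1\log k(u)\,du=K.
$$

This proves the claim for $x\le\ell$.

For $x>\ell$, Proposition 2 now gives $v_*(x)\le KB(\ell)+x-\ell$. It remains to check that $B(x)\ge B(\ell)+x-\ell$. If $a\le\ell$, then $v_a(x)=v_a(\ell)+x-\ell$. If $a>\ell$, let $b$ minimize $w'$ on $[\ell,\infty)$. Then $v_b(\ell)\ge v_a(\ell)$ and $v_b'\ge1$ on $[\ell,\infty)$, so $v_b(x)\ge v_a(\ell)+x-\ell$. □

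REMARK. If $W'$ is nondecreasing on $[a_1,\infty)$, the function (4.4) equals $v_{a_1}$. Thus the bound $v_*\le g$ contains Loeffen's optimality criterion [13], with no smoothness assumption.

## 5. Examples

### 5.1. Claims of constant size

Let $X_t=X_0+t-N_t$, where $N$ is a Poisson process of rate $\kappa\in(0,1)$. Then $\psi(s)=s-\kappa(1-e^{-s})$. Expanding $1/(\psi(s)-q)$ in a geometric series gives

$$
W(0)=1,\qquad W'=\sum_{n\ge1}f^{*n},\qquad f=q+\kappa\mathbf 1_{[0,1)}\ \text{ on }[0,\infty). \tag{5.1}
$$

We have $f^{*n}(x)\le(\kappa+q)^nx^{n-1}/(n-1)!$. So the functions $W$ and $W'$ defined by (5.1) depend continuously on $(\kappa,q)\in[0,\infty)^2$, locally uniformly in $x$. They increase with $f$, and for $(\kappa,q)=(1,0)$ they equal $R$ and $R'$.

Fix $\vartheta\in(1,e-1)$. For given $\kappa$, consider $\iota(q)=\min_{x\ge1}W'(x)$ for $q>0$.

* The function $\iota$ is continuous, because $W'(x)\to\infty$ uniformly for $q$ bounded away from zero.
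* At $q=0$ the function $W'$ is integrable, so $\iota(q)<\vartheta$ for small $q$.
* At $q=1-\kappa$ we have $f\ge\mathbf 1_{[0,1)}$, so $\iota(q)\ge e-1$ by Lemma 4.

We may therefore choose $q=q(\kappa)\in(0,1-\kappa)$ and $b=b(\kappa)\ge1$ such that

$$
\min_{x\ge1}W'(x)=W'(b)=\vartheta. \tag{5.2}
$$

On $[0,1)$ we have $W(x)=e^{(\kappa+q)x}$. Hence $m=\kappa+q<1$, the unique minimizer of $W'$ is $c^*=0$, and $h=h_*=1/m$ on $[0,1)$. By (3.1),

$$
v_a(x)\le x+h_*\quad(a<1\le x),\qquad v_a(x)\le \frac{W(x)}\vartheta\quad(x\le1\le a). \tag{5.3}
$$

Now let $\kappa\uparrow1$. Then $q\to0$, $h_*\to1$, and $W'\to R'$ locally uniformly. Since $R'\ge e-1>\vartheta$ on $[1,\infty)$, (5.2) forces $b\to\infty$. Therefore

$$
v_*(x)\ge v_b(x)\longrightarrow R(x)/\vartheta\qquad\text{locally uniformly in }x. \tag{5.4}
$$

PROOF OF THEOREM 2. (i) Choose $\vartheta\in(\theta,e-1)$ and $x_0\ge1$ such that $\vartheta(x_0+1)/R(x_0)<\theta/2+\varepsilon$. This is possible because $R(t)/t\to2$. If $a\ge1$, then $v_a(0)\le1/\vartheta$ while $v_*(0)\ge h_*>1$, so the first alternative holds. By (5.3) and (5.4), the second alternative holds for all $a<1$ once $\kappa$ is close enough to $1$.

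(ii) Choose $\vartheta$ with $1/\vartheta>1-\varepsilon$, and use (5.4) together with $h_*\to1$.

(iii) Take $\vartheta=e/2$. By (5.3),

$$
\limsup_{\kappa\uparrow1}\ \sup_av_a(1)\le2.
$$

Consider the strategy that follows $\pi_b$ until the first time $\tau$ at which the reserves are below $3/4$, and then switches to $\pi_0$ unless ruin has occurred. By the strong Markov property, its value at $1$ is

$$
v_b(1)+\mathbf E_1\big[e^{-q\tau}(v_0-v_b)(U_\tau);\ U_\tau\ge0\big], \tag{5.5}
$$

where $U$ is the process controlled by $\pi_b$. As $\kappa\uparrow1$, we have $v_b(1)\to2$, and $(v_0-v_b)(y)\to1+y-2e^{y-1}$ uniformly on $[0,3/4]$.

On bounded time intervals the law of $X$ converges in total variation to its law for $\kappa=1$, and the barrier $b$ is eventually out of reach. For $\kappa=1$ the process has mean zero, so it passes below $3/4$ almost surely. The limit of the expectation in (5.5) may thus be computed with $\kappa=1$, $q=0$ and $U=X$.

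Started at $1$ and killed below $3/4$, this process has occupation density $R(1/4)=e^{1/4}$ at every level above $1$, by the resolvent formula for the half-line [11, Corollary 8.8]. Unit claims arrive at rate one. By the compensation formula, $X_\tau$ therefore has density $e^{1/4}$ on $[0,3/4)$. So (5.5) tends to

$$
2+e^{1/4}\int_0^{3/4}\big(1+y-2e^{y-1}\big)\,dy=e^{1/4}\Big(\frac{33}{32}+\frac2e\Big)>2.268>\frac2{0.882}.\qquad\square
$$

### 5.2. Upward jumps

Finally we show that the guarantee $1/\sqrt2$ requires spectral negativity. Let $X$ jump by $+1$ at rate $1$ and by $-1$ at rate $\kappa<1$. Define $W_{-1}=0$, $W_0=1$ and

$$
d_n:=W_{n+1}-W_n=\kappa(W_n-W_{n-1})+qW_n,\qquad n\ge0.
$$

For $0\le n\le j$, the discounted probability of reaching $j$ from $n$ before ruin is $W_n/W_j$. If $\lfloor a\rfloor=j$, then $v_a(a)=(W_j/W_{j+1})(1+v_a(a))$, so $v_a(a)=W_j/d_j$.

Let $s=(1+\sqrt5)/2$. For $q=0$ we have $d_n=\kappa^{n+1}$, for $q>0$ we have $d_n\to\infty$, and for $q=1-\kappa$ we have $d_n\ge1$. As in Section 5.1, we can choose $q\in(0,1-\kappa)$ and an integer $b$ with $\min_nd_n=d_b=1/s$. As $\kappa\uparrow1$, we have $d_n\to1$ and $W_n\to n+1$ for each $n$, and so $b\to\infty$.

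Fix an integer $J\ge1$. Let $a\ge0$ and $j=\lfloor a\rfloor$.

* If $j<J$, then $v_a(J)\le J-j+W_j/d_j\to J+1$. On the other hand, $v_*(J)\ge v_b(J)\to s(J+1)$.
* If $j\ge J$ and $0\le x<1$, no dividend is paid before $x+j$ is reached, and the first dividend is at most $1$. Hence $v_a(x)\le(1+W_j/d_j)/W_j\le1/W_J+s$. Paying $x$ at once and then using $\pi_b$ shows that $v_*(x)\ge x+s$.

Take $J$ large, $x$ close to $1$, and then $\kappa$ close to $1$. Since $s/(1+s)=1/s$, every barrier then earns at most a fraction arbitrarily close to $1/s=0.618\ldots$ of the optimal value at some initial capital.
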